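\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\mypar}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rect}{\mathrm{Rect}}
\newcommand{\src}{\mathit{in}}
\newcommand{\snk}{\mathit{out}}
\newcommand{\Crit}{\mathcal{P}}
\newcommand{\Lines}{\mathcal{M}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\slice}[3]{#1[P;#2\,|\,#3]}

\title{The Cost of Depth Reduction and of $\eps$-Removal over Fixed Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponent of the cost of making a rectifier network (an
OR-circuit) shallow. For every $\delta>0$ there is a constant $c$ such that, for
every $D\le(\log n)/c$, some network with $n$ edges and depth at most $cD$ has no
equivalent network of depth $D$ with fewer than $n^{2-\delta}$ edges.
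Since $n^2$ edges always suffice, the exponent is optimal.
This answers a question of Iv\'an, Lelkes, Nagy-Gy\"orgy, Sz\"or\'enyi and
Tur\'an about depth two, extends the answer to all sublogarithmic depths, and
gives a bounded-depth hierarchy. The bound also holds for monotone circuits,
Steiner shortcuts and exact Steiner hopsets.

We deduce that for every $\delta>0$ there is a fixed alphabet over which removing
the $\eps$-transitions from a nondeterministic automaton with $n$ transitions can
require $n^{2-\delta}$ transitions. Almost quadratic bounds were previously known
only for alphabets that grow with the automaton.
\end{abstract}

\section{Introduction}\label{sec:introduction}

\mypar{Background.}
Constructions on nondeterministic finite automata (NFA) often introduce
$\eps$-transitions. The textbook method for removing them turns $n$ transitions
into $O(n^2)$. Hromkovi\v{c} and Schnitger \cite{HS05} showed that this is
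almost optimal if the alphabet may grow. They gave languages over $n$ letters that
have NFA with $O(n\log n)$ transitions, while $\eps$-free NFA need $\Omega(n^2)$.
For a fixed alphabet their lower bound is only $n\cdot 2^{c\sqrt{\log n}}$, for
every $c<1/2$. This left open the possibility of a conversion with
$O_\Sigma(n^{1.99})$ transitions for every fixed alphabet $\Sigma$.

The difficulty is that a fixed alphabet gives the $\eps$-free automaton more time.
The input needs $\Theta(\log n)$ letters to select one of $n$ states, and the
automaton can spread the work of one $\eps$-path over all these letters.
One is thus led to lower bounds for graphs of logarithmic depth.

\mypar{Depth Reduction.}
A rectifier network \cite{Lupanov56,JS13} is an acyclic graph that represents a
relation between its inputs and outputs by reachability. Equivalently, it is a
circuit of OR-gates of unbounded fan-in. A network with $n$ edges can be brought to
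depth one with at most $n^2$ edges. The question is how much can be saved if
depth $D$ is allowed.

The classical examples are the Sylvester matrices, which give the lower bound
$n^{1+1/D-o(1)}$ for constant $D$ \cite{JS13}.
Iv\'an et al.\ \cite{ILNST14} proved the bound $n^{3/2-\delta}$ for $D=2$ in their
study of $\eps$-removal. They asked whether a quadratic gap is attainable, and
named a bounded-depth hierarchy as a further open problem.

The same question arises for shortcuts in directed graphs \cite{Thorup92}.
If the diameter must be reduced by adding edges only, then Hesse \cite{Hesse03}
showed that almost quadratically many edges can be necessary.
However, Bernstein et al.\ \cite{Reviving} showed that his argument fails once new
(Steiner) vertices are allowed, as they are in a network.
Recently Bernstein, Fleischmann, Haeupler, Hoppenworth and Saranurak
\cite{TestFunctions} constructed graphs with $v$ vertices and $m$ edges for which
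Steiner shortcuts with $O(m^{1+\delta})$ edges have diameter at least
$v^{1/56-O(\delta)}$, and extended this to hopsets and monotone circuits.
Their theorem excludes almost linear size even at polynomial depth, but it does
not determine how large the size must become.

\mypar{Our contribution.}
We show that the size must become almost quadratic. For every $\delta>0$ there is a
constant $c=O(\delta^{-12})$ such that, for all $1\le D\le(\log n)/c$, some
network with at most $n$ edges and depth at most $cD$ needs $n^{2-\delta}$ edges in
depth $D$ (Theorem~\ref{thm:main}). So reducing the depth by a constant factor can
be nearly as expensive as reducing it to one. The worst-case cost of depth $D$ is
$n^{2-o(1)}$ for every $D=o(\log n)$. The bound carries over to circuits with
arbitrary monotone gates, to Steiner shortcuts, and to exact Steiner hopsets of
undirected graphs.

Since the bound reaches depth $\Omega(\log n)$, it applies to automata over a fixed
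alphabet. Over $\sigma$ letters, the exponent of $\eps$-removal is at least
$2-O((\log\sigma)^{-1/12})$ (Theorem~\ref{thm:nfa}). Hence no exponent below $2$
works for all fixed alphabets. We do not determine the exponent for a particular
alphabet such as $\{0,1\}$.

Like the graphs of \cite{Hesse03}, our network is a union of paths along which
several blocks of coordinates take turns to move on straight lines. The directions
lie on a sphere, as in Behrend's construction \cite{Behrend46}.
As in \cite{TestFunctions}, we describe a vertex of a competing network by the
\emph{compatible family} of paths that it serves. In \cite{TestFunctions},
additional coordinates force such a family to pass through one original vertex.
We use no additional coordinates and force much less.
The lines are sampled at geometrically growing times, and a few constraints
link the digits of different blocks. These constraints prevent a compatible family
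from being at an early time in one block and at a much later time in another.
It follows that one edge of a competing network can move only few paths
forward by more than a constant amount of time.

\section{Networks and Automata}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. Logarithms are binary and $\norm{\cdot}$ is the
Euclidean norm.

\mypar{Networks.}
A \emph{network} $H$ is a finite directed graph with two disjoint sets of
vertices, the \emph{inputs} $X$ and the \emph{outputs} $Y$. It \emph{realizes} the
relation $R\subseteq X\times Y$ of all pairs $(x,y)$ such that $y$ is reachable from
$x$. Two networks are \emph{equivalent} if they realize the same relation.
The \emph{size} $|H|$ is the number of edges. The \emph{hop-depth} is the largest
distance from $x$ to $y$ over all $(x,y)\in R$.

A \emph{rectifier network} is an acyclic network in which no edge enters an input
or leaves an output. Its \emph{depth} is the length of a longest path, which is at
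least its hop-depth. It is \emph{layered} if its vertices are partitioned into
layers, the first being $X$ and the last being $Y$, and every edge goes from one
layer to the next. Let $\Rect(R)$ be the least size of a rectifier network realizing
$R$, and $\Rect_D(R)$ the least size of one of depth at most $D$. If
$\Rect(R)\le n$ then at most $n$ inputs and $n$ outputs occur in $R$, and so
$\Rect_1(R)\le n^2$.

\mypar{Automata.}
An NFA over $\Sigma$ has finitely many states, sets of initial and final states,
and transitions labeled by elements of $\Sigma\cup\{\eps\}$. It is
\emph{$\eps$-free} if no label is $\eps$. Its \emph{size} is the number of transitions.

\mypar{Parameters.}
The construction depends on integers $g\ge 12$, $D\ge 1$ and $S\ge g^5(D+1)$.
Here $1/g$ is the accuracy in the exponent, $D$ is the depth to be excluded, and $S$
is a number of digits. We put
\begin{gather*}
k=g^2,\qquad r=2g^4,\qquad q=2^g,\qquad \mu=q\sqrt r,\qquad \lambda=300\mu^2,\\
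\Gamma=\{0,\dots,q-1\}^r,\qquad s=|\Gamma|^{1/g}=2^r,\qquad
K=g^4,\qquad L=K(D+1),\\
Q=|\Gamma|^S,\qquad N=Q^k=2^{2g^7S}.
\end{gather*}
Note that $\lambda$ is an integer and that $L\le S/g$.

\section{Lines and Walks}\label{sec:lines}

We first describe a single block of coordinates.

\mypar{Digit vectors.}
A \emph{digit vector} is a vector $v=\sum_{\nu=0}^{S-1}\lambda^\nu v[\nu]\in\mathbb Z^r$
with \emph{digits} $v[\nu]\in\Gamma$. The digits are determined by $v$, so there
are $Q$ digit vectors. For $v\neq v'$ let $\deg(v,v')$ be the largest $\nu$ with
$v[\nu]\ne v'[\nu]$, and let $\deg(v,v)=-\infty$.
If $\deg(v,v')=\nu\ge0$ then
\begin{equation}\label{eq:norm}
\tfrac12\lambda^{\nu}\;\le\;\norm{v-v'}\;\le\;2\mu\lambda^{\nu}.
\end{equation}
Indeed, $1\le\norm{v[\nu]-v'[\nu]}\le\mu$, and the lower digits contribute a vector of
norm at most $\mu\lambda^\nu/(\lambda-1)\le\lambda^\nu/2$.

\mypar{Lines.}
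A \emph{line} is a pair $p=(a,b)$ of digit vectors. Its \emph{position} at time
$t\in\{0,\dots,L\}$ is
\[
p(t)=a+\lambda^t b .
\]
The \emph{meeting time} of two distinct lines $p=(a,b)$ and $p'=(a',b')$ is
\[
\tau(p,p')=\deg(a,a')-\deg(b,b')\;\in\;\mathbb Z\cup\{-\infty,+\infty\}.
\]
It is defined whether or not the lines actually meet. If they do, it has the
expected value:
\begin{equation}\label{eq:meet}
p\ne p' \text{ and } p(t)=p'(t)\quad\Longrightarrow\quad \tau(p,p')=t .
\end{equation}
To see this, note that $\norm{a-a'}=\lambda^t\norm{b-b'}\neq0$. By \eqref{eq:norm} we get
$\lambda^{|\tau(p,p')-t|}\le4\mu<\lambda$.

\mypar{Walks.}
Let $p=(a,b)$ and $p'=(a',b')$ be lines with $\norm b=\norm{b'}$. A \emph{walk from
$p$ to $p'$} is a sequence of lines $p^t=(a^t,b^t)$, for $0\le t<L$, such that
\begin{enumerate}
\item $\norm{b^t}=\norm b$ for all $t$, and
\item $p^0(0)=p(0)$, \ $p^{t-1}(t)=p^t(t)$ for $0<t<L$, \ and $p^{L-1}(L)=p'(L)$.
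\end{enumerate}
There can be many such walks. The next lemma shows what they have in common when
there is also a walk from $p'$ to $p$. At the leading digits where the two lines
differ, a walk agrees with $a$ before the meeting time and with $b'$ after it.

\begin{lemma}\label{lem:walk}
Let $p=(a,b)$ and $p'=(a',b')$ be distinct lines, let $(p^t)_{t<L}$ be a walk from
$p$ to $p'$, and suppose that there is a walk from $p'$ to $p$.
Put $\alpha=\deg(a,a')$ and $\beta=\deg(b,b')$. Then $a\ne a'$, and for $0\le t<L$:
\begin{enumerate}
\item if $t<\tau(p,p')$ then $a^t[\alpha]=a[\alpha]$;
\item if $t>\tau(p,p')$ then $b\ne b'$ and $b^t[\beta]=b'[\beta]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w_t=\lambda^{t+1}-\lambda^t\ge\lambda^t$, so that $\sum_{u<t}w_u=\lambda^t-1$.
By the definition of a walk,
\begin{equation}\label{eq:position}
p^t(t)=a+b+\sum_{u<t}w_ub^u\qquad\text{and}\qquad
a'+\lambda^Lb'=a+b+\sum_{u<L}w_ub^u .
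\end{equation}
Hence $\sum_{u<L}w_u(b^u-b')=d$, where $d=(a'-a)+(b'-b)$. From
$\norm{b^u}=\norm{b'}$ we get $\norm{b^u-b'}^2=-2\langle b^u-b',b'\rangle$, and thus
\[
E:=\sum_{u<L}w_u\norm{b^u-b'}^2=-2\langle d,b'\rangle .
\]
The same computation for a walk from $p'$ to $p$ gives $0\le2\langle d,b\rangle$.
Adding the two, we obtain
$E\le-2\langle d,b'-b\rangle=-2\langle a'-a,b'-b\rangle-2\norm{b'-b}^2$. Therefore
\begin{equation}\label{eq:energy}
E+2\norm{b'-b}^2\;\le\;B,\qquad\text{where } B:=2\norm{a'-a}\,\norm{b'-b}.
\end{equation}
If $a=a'$ then \eqref{eq:energy} gives $b=b'$, which is excluded. So $a\neq a'$.

By \eqref{eq:energy} we have $\norm{b^t-b'}^2\le B\lambda^{-t}$. Since
$a^t=p^t(t)-\lambda^tb^t$, \eqref{eq:position} yields
\[
a^t-a=(b-b')+\sum_{u<t}w_u(b^u-b')-\lambda^t(b^t-b').
\]
Each of the three terms has norm at most $\sqrt{B\lambda^t}$; for the sum this is the
Cauchy--Schwarz inequality. Thus $\norm{a^t-a}^2\le9B\lambda^t$.

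If $b=b'$ then $\tau(p,p')=+\infty$ and $B=0$, so $a^t=a$ and we are done.
Otherwise $B\le8\mu^2\lambda^{\alpha+\beta}$ by \eqref{eq:norm}.
As $\lambda=300\mu^2$, we get
\begin{align*}
t\le\alpha-\beta-1&\quad\Longrightarrow\quad
\norm{a^t-a}^2\le72\mu^2\lambda^{2\alpha-1}<\lambda^{2\alpha}/4,\\
t\ge\alpha-\beta+1&\quad\Longrightarrow\quad
\norm{b^t-b'}^2\le8\mu^2\lambda^{2\beta-1}<\lambda^{2\beta}/4 .
\end{align*}
By \eqref{eq:norm} these bounds imply $\deg(a^t,a)<\alpha$ and $\deg(b^t,b')<\beta$,
respectively.
\qed
\end{proof}

\section{The Hard Network}\label{sec:network}

The network has $k$ blocks. We link them by a bipartite Ramsey coloring of pairs of
digits, applied along a sparse expanding graph on digit positions.
Both objects exist by the standard probabilistic argument \cite{Erdos47}
(cf.\ Appendix~\ref{sec:appendix}).

\begin{lemma}\label{lem:random}
\begin{enumerate}
\item There is a function $f:\Gamma\times\Gamma\to\{0,1\}$ that is not constant on any
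set $V\times U$ with $|V|,|U|\ge s$.
\item There is a set $Z\subseteq\{0,\dots,S-1\}^2$ with $|Z|\le2g^2S$ that intersects
every set $A\times B\subseteq\{0,\dots,S-1\}^2$ with $|A|,|B|\ge S/g$.
\end{enumerate}
\end{lemma}

\mypar{Critical tuples.}
Fix such $f$ and $Z$. A \emph{tuple} is a sequence $P=(P_1,\dots,P_k)$ of lines, so there
are $N^2$ tuples. We write $P_i=(a_i,b_i)$, $P'_i=(a'_i,b'_i)$, etc.
The \emph{signature} of $P$ lists
\begin{enumerate}
\item the numbers $\norm{b_i}^2$ for $i\in[k]$, and
\item the bits $f(a_j[\alpha],b_i[\beta])$ for distinct $i,j\in[k]$ and $(\alpha,\beta)\in Z$.
\end{enumerate}
Let $\Crit$ be a largest set of tuples with a common signature. Its members are
called \emph{critical}. We write $\chi(i,j,\alpha,\beta)$ for the common value of
$f(a_j[\alpha],b_i[\beta])$ on $\Crit$.

\mypar{Rounds.}
Let $(i_t,j_t)$, for $0\le t<L$, run cyclically through the ordered pairs of distinct
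elements of $[k]$. Since $k(k-1)\le K$, every pair occurs among any $K$ consecutive
values of $t$. \emph{Round $t$} consists of $k-1$ steps. Its first step \emph{advances} the
two blocks $i_t$ and $j_t$ together. The other steps advance the remaining blocks one at
a time, in increasing order. Performing the rounds $0,\dots,L-1$ takes
$\Lambda=(k-1)L$ steps. Let $t_i(\ell)$ be the number of times that block $i$ is advanced
in the first $\ell$ steps.

\mypar{The network.}
The \emph{path of a tuple} $P$ has the vertices
\[
\bigl(\ell,\;P_1(t_1(\ell)),\dots,P_k(t_k(\ell))\bigr),\qquad\ell=0,\dots,\Lambda .
\]
Its first and last vertices are denoted by $\src(P)$ and $\snk(P)$.
Let $G$ be the union of the paths of all critical tuples, with the inputs $\src(P)$ and
the outputs $\snk(P)$ for $P\in\Crit$. It is a layered rectifier network of depth
$\Lambda\le 2g^6D$. Let $R$ be the relation that it realizes.
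The following estimates are a direct count (cf.\ Appendix~\ref{sec:appendix}).

\begin{lemma}\label{lem:size}
$|\Crit|\ge N^{2-2/g}$ and $|G|\le N^{1+5/g}$.
\end{lemma}

\section{Compatible Families}\label{sec:families}

Following \cite{TestFunctions}, we call a family $C\subseteq\Crit$ \emph{compatible} if
$(\src(P),\snk(P'))\in R$ for all $P,P'\in C$.
If two of its members have very different meeting times in two blocks, then a digit of
one member is constrained by a digit of the other.

\begin{lemma}\label{lem:cross}
Let $\{P,P'\}$ be compatible, let $i\ne j$ be blocks in which $P$ and $P'$ differ,
and let $0\le\theta<L-K$ be an integer with
\[
\tau(P_i,P'_i)\le\theta\qquad\text{and}\qquad\tau(P_j,P'_j)>\theta+K .
\]
Put $\alpha=\deg(a_j,a'_j)$ and $\beta=\deg(b_i,b'_i)$. If $(\alpha,\beta)\in Z$ then
$f(a_j[\alpha],b'_i[\beta])=\chi(i,j,\alpha,\beta)$.
\end{lemma}
\begin{proof}
Take a path in $G$ from $\src(P)$ to $\snk(P')$. For each of its edges, choose a critical
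tuple whose path contains this edge. In each round exactly one step advances block $i$,
and the other steps leave the position of this block unchanged. Moreover, $\norm{b_i}$ is
the same for all critical tuples. So the $i$-th lines of the tuples chosen at the
advancing steps form a walk from $P_i$ to $P'_i$. Likewise we obtain a walk from $P_j$ to
$P'_j$. A path from $\src(P')$ to $\snk(P)$ gives walks from $P'_i$ to $P_i$ and from
$P'_j$ to $P_j$. Thus Lemma~\ref{lem:walk} applies in both blocks.

Choose $t$ with $\theta<t\le\theta+K$ and $(i_t,j_t)=(i,j)$. In round $t$ both blocks are
advanced by the same edge. Let $P^*$ be the tuple chosen for it. Since
$\tau(P_i,P'_i)<t<\tau(P_j,P'_j)$, Lemma~\ref{lem:walk} gives
$a^*_j[\alpha]=a_j[\alpha]$ and $b^*_i[\beta]=b'_i[\beta]$.
The claim follows because $P^*$ is critical.
\qed
\end{proof}

\mypar{Early and late lines.}
Let $\Lines$ be a set of lines, $p=(a,b)\in\Lines$ and $\theta\in\mathbb Z$.
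For digit positions $0\le\alpha,\beta<S$ we define
\begin{align*}
U_\beta&=\{\,b'[\beta]\;\mid\; p'=(a',b')\in\Lines,\ \deg(b,b')=\beta,\ \tau(p,p')\le\theta\,\},\\
V_\alpha&=\{\,a'[\alpha]\;\mid\; p'=(a',b')\in\Lines,\ \deg(a,a')=\alpha,\ \tau(p,p')>\theta\,\}.
\end{align*}
The line $p$ is \emph{$\theta$-early} in $\Lines$ if $|U_\beta|\ge s$ for at least $S/g$
positions $\beta$. It is \emph{$\theta$-late} in $\Lines$ if $|V_\alpha|\ge s$ for at least $S/g$
positions $\alpha$. A line may be both. If it is neither then it is \emph{$\theta$-thin} in
$\Lines$. Being early and being late are preserved when $\Lines$ is enlarged.

\begin{lemma}\label{lem:thin}
For all $\Lines$ and $\theta$, at most $Q^{4/g}$ lines are $\theta$-thin in $\Lines$.
\end{lemma}
\begin{proof}
We use the argument behind Kraft's inequality.
Give the digit $a[\alpha]$ the rank $\alpha$ and the digit $b[\beta]$ the rank
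$\beta+\theta+\frac12$. Write each line of $\Lines$ as the word of its $2S$ digits in order
of decreasing rank. The words of two distinct lines $p,p'$ first differ in a digit of $b$ if
$\tau(p,p')\le\theta$, and in a digit of $a$ otherwise.

Consider the prefix tree of these words and the branch of $p$ in it. By the above, the node
at which $b[\beta]$ is read has $1+|U_\beta|$ children, and the node at which $a[\alpha]$ is
read has $1+|V_\alpha|$ children. If $p$ is $\theta$-thin then fewer than $2S/g$ nodes on its
branch have more than $s$ children. No node has more than $|\Gamma|$ children.
So a descent from the root through uniformly random children ends in $p$ with probability at least
$s^{-2S}|\Gamma|^{-2S/g}=Q^{-4/g}$. These probabilities sum to at most $1$.
\qed
\end{proof}

\mypar{Slices.}
For $P\in C\subseteq\Crit$, $i\in[k]$ and $J\subseteq[k]$, we define the set of lines
\[
\slice{C}{i}{J}=\{\,P'_i\;\mid\; P'\in C\text{ and }P'_j=P_j\text{ for all }j\in J\,\}.
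\]
It contains $P_i$, and it can only shrink if $C$ is made smaller or $J$ larger.
If $i\in J$ then it equals $\{P_i\}$, so $P_i$ is thin in it.

We say that $P$ is \emph{$\theta$-pinned} in $C$ if there is a set $J\subseteq[k]$ with
$|J|\le2g$ such that $P_i$ is $\theta$-thin in $\slice CiJ$ for every $i\in[k]$.

\begin{lemma}\label{lem:pinned}
For all $C\subseteq\Crit$ and $\theta$, at most $W:=2^kN^{8/g}$ tuples are $\theta$-pinned in $C$.
\end{lemma}
\begin{proof}
There are at most $2^k$ choices for $J$, and at most $Q^{4g}$ choices for the lines
$(P_j)_{j\in J}$. These choices determine all the sets $\slice CiJ$. By Lemma~\ref{lem:thin},
at most $Q^{4/g}$ choices remain for each of the $k$ lines $P_i$.
Since $k=g^2$, the total is at most $2^kQ^{8g}=W$.
\qed
\end{proof}

The next lemma is the only place where the properties of $f$ and $Z$ are used.

\begin{lemma}\label{lem:exclusion}
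Let $C$ be compatible, $P\in C$, $i\neq j$ and $0\le\theta<L-K$.
If $P_j$ is $(\theta+K)$-late in $\slice Cj{\{i\}}$, then $P_i$ is not $\theta$-early in
$\slice Ci{\{j\}}$.
\end{lemma}
\begin{proof}
Assume the contrary. Let $U_\beta$ be the sets defined for $P_i$ in $\slice Ci{\{j\}}$ with
threshold $\theta$, and $V_\alpha$ the sets defined for $P_j$ in $\slice Cj{\{i\}}$ with threshold
$\theta+K$. By the choice of $Z$, there is a pair $(\alpha,\beta)\in Z$ with
$|V_\alpha|,|U_\beta|\ge s$.

Let $u\in U_\beta$ and $v\in V_\alpha$ be arbitrary. There are $P',P''\in C$ such that
\begin{align*}
&P'_j=P_j, && \deg(b_i,b'_i)=\beta, && b'_i[\beta]=u, && \tau(P_i,P'_i)\le\theta,\\
&P''_i=P_i, && \deg(a_j,a''_j)=\alpha, && a''_j[\alpha]=v, && \tau(P_j,P''_j)>\theta+K .
\end{align*}
In block $i$ the tuples $P''$ and $P'$ have the lines $P_i$ and $P'_i$, and in block $j$ they have the
lines $P''_j$ and $P_j$. Since $C$ is compatible, we can apply Lemma~\ref{lem:cross} with $P''$ in the
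role of $P$. It gives $f(v,u)=\chi(i,j,\alpha,\beta)$.
So $f$ is constant on $V_\alpha\times U_\beta$, contrary to its choice.
\qed
\end{proof}

\mypar{Measuring progress.}
Partition $[k]$ into $g$ \emph{groups} of $g$ blocks each. A tuple $P\in C$ is
\emph{behind $\theta$} in $C$ if there is a group $I$ such that, for every $j\in[k]$, the line $P_j$ is
not $\theta$-late in $\slice CjI$. This property is inherited by the subfamilies of $C$ that contain $P$.

In the following lemma, $C$ will consist of the tuples that use some vertex of a competing network,
and $F$ of those that enter it by a given edge.

\begin{lemma}\label{lem:step}
Let $C$ be compatible, $P\in F\subseteq C$ and $0\le\theta<L-K$. If $P$ is behind $\theta$ in $F$, then $P$
is behind $\theta+K$ in $C$ or $P$ is $\theta$-pinned in $F$.
\end{lemma}
\begin{proof}
Let the group $I_0$ witness that $P$ is behind $\theta$ in $F$, and suppose that $P$ is not behind
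$\theta+K$ in $C$. Then for every group $I$ there is a block $j_I$ such that $P_{j_I}$ is
$(\theta+K)$-late in $\slice C{j_I}I$. Necessarily $j_I\notin I$. Let $J$ consist of $I_0$ and the
blocks $j_I$ for all groups $I$. Then $|J|\le2g$.

Let $i\in[k]$ and let $I$ be its group. The line $P_{j_I}$ is also $(\theta+K)$-late in the larger set
$\slice C{j_I}{\{i\}}$. By Lemma~\ref{lem:exclusion}, $P_i$ is not $\theta$-early in
$\slice Ci{\{j_I\}}$. By the choice of $I_0$, it is not $\theta$-late in $\slice Fi{I_0}$.
Both sets contain $\slice FiJ$, so $P_i$ is $\theta$-thin in $\slice FiJ$.
Hence $P$ is $\theta$-pinned in $F$.
\qed
\end{proof}

\section{Lower Bounds for Depth Reduction}\label{sec:depth}

Let $H$ be a directed graph whose vertices include the inputs and outputs of $G$.
A \emph{routing} in $H$ assigns to each $P\in\Crit$ a path of at most $D$ edges from $\src(P)$ to
$\snk(P)$, called its \emph{route}, such that for every vertex the tuples whose routes contain it
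form a compatible family.

\begin{lemma}\label{lem:routing}
If $H$ has a routing then $H$ has at least $N^{2-11/g}$ edges.
\end{lemma}
\begin{proof}
Write the route of $P$ as $u_0(P),\dots,u_D(P)$, repeating its last vertex if necessary. Put
\[
C_h(P)=\{P'\in\Crit\mid u_h(P')=u_h(P)\}\qquad\text{and}\qquad F_h(P)=C_h(P)\cap C_{h+1}(P),
\]
the latter for $h<D$. The families $C_h(P)$ are compatible. Every output is entered by an edge of $H$,
so there are at most $|H|$ distinct families $C_D(P)$. The family $F_h(P)$ is determined by the pair
$(u_h(P),u_{h+1}(P))$, which is an edge or a repeated output. So for each $h<D$ there are at most $2|H|$
distinct families $F_h(P)$.

We show the following property (C): every $P\in\Crit$ is $hK$-pinned in $F_h(P)$ for some $h<D$, or is
$DK$-pinned in $C_D(P)$.

Suppose that the first alternative fails for $P$. We prove by induction on $h\le D$ that $P$ is behind $hK$
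in $C_h(P)$. All tuples in $C_0(P)$ have the same input. By \eqref{eq:meet}, any two distinct lines in a
slice of $C_0(P)$ have meeting time $0$. So no line is $0$-late in such a slice, which gives the base case.
Now let $P$ be behind $hK$ in $C_h(P)$, where $h<D$. Then it is behind $hK$ in $F_h(P)$, and
$hK<DK=L-K$. Since $P$ is not $hK$-pinned in $F_h(P)$, Lemma~\ref{lem:step} shows that it is behind
$(h+1)K$ in $C_{h+1}(P)$.

Thus $P$ is behind $DK$ in $C_D(P)$, witnessed by some group $I$. All tuples in $C_D(P)$ have the same
output. By \eqref{eq:meet}, any two distinct lines in a slice of $C_D(P)$ have meeting time $L>DK$, so no
line is $DK$-early in such a slice. Hence $P$ is $DK$-pinned in $C_D(P)$, with $J=I$. This proves (C).

By (C) and Lemma~\ref{lem:pinned} we have $|\Crit|\le2(D+1)\,|H|\,W$. Since
$2(D+1)2^k\le2^{2g^6S}=N^{1/g}$, Lemma~\ref{lem:size} gives
$|H|\ge N^{2-2/g-8/g-1/g}$.
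\qed
\end{proof}

\begin{theorem}\label{thm:main}
Let $g\ge12$, $D\ge1$ and $n\ge2^{8g^{12}D}$ be integers. There is a layered rectifier network $G$ of size at
most $n$ and depth at most $2g^6D$ such that every equivalent network of hop-depth at most $D$ has size at
least $n^{2-23/g}$.
\end{theorem}
\begin{proof}
Let $S$ be the largest integer for which $N=2^{2g^7S}$ satisfies $N^{1+5/g}\le n$. Since
$2g^{12}(D+1)(1+5/g)\le8g^{12}D$, we have $S\ge g^5(D+1)$. So the network $G$ of
Section~\ref{sec:network} is defined, and $|G|\le n$ by Lemma~\ref{lem:size}. The maximality of $S$ gives
$n<N^{(1+1/S)(1+5/g)}\le N^{1+6/g}$. As $(2-23/g)(1+6/g)\le2-11/g$, we obtain
\begin{equation}\label{eq:Nn}
N^{2-11/g}\ge n^{2-23/g}.
\end{equation}

Let $H$ realize $R$ with hop-depth at most $D$. For each $P\in\Crit$ choose a shortest path in $H$ from
$\src(P)$ to $\snk(P)$. If the paths chosen for $P$ and $P'$ share a vertex then $\snk(P')$ is reachable from
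$\src(P)$ in $H$, and thus $(\src(P),\snk(P'))\in R$. So these paths form a routing, and the theorem follows
from Lemma~\ref{lem:routing} and \eqref{eq:Nn}.
\qed
\end{proof}

Taking $g=\lceil23/\delta\rceil$ and $g=\lfloor(\log n/(8D))^{1/12}\rfloor$, respectively, yields the next two
corollaries. The case $D=2$ of the second one answers the question of \cite{ILNST14}.

\begin{corollary}\label{cor:hierarchy}
For every $0<\delta<1$ there is an integer $c=O(\delta^{-12})$ such that, whenever $1\le D\le(\log n)/c$, some
relation $R$ satisfies $\Rect_{cD}(R)\le n$ and $\Rect_D(R)\ge n^{2-\delta}$.
\end{corollary}

\begin{corollary}\label{cor:exponent}
If $1\le D=o(\log n)$ then $\max\{\Rect_D(R)\mid\Rect(R)\le n\}=n^{2-o(1)}$.
\end{corollary}

\mypar{Other models.}
We now treat the three models considered in \cite{TestFunctions}.
A \emph{monotone circuit for $R$} has a variable for each input $x$ and a separate output gate for each output
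$y$, which computes $\bigvee_{(x,y)\in R}x$. Its gates may be arbitrary monotone Boolean functions of any fan-in.
A \emph{Steiner shortcut} of $G$ is a directed supergraph of $G$, possibly with new vertices, that has the same
reachability relation on the vertices of $G$. Its diameter is the largest finite distance between vertices of $G$.
An \emph{exact Steiner hopset} of an undirected graph is an undirected supergraph with nonnegative edge weights
that preserves all distances between the original vertices. It has \emph{hopbound} $D$ if every finite such
distance is attained by a path with at most $D$ edges. In both cases we count all edges of the supergraph.

\begin{corollary}\label{cor:models}
Let $g,D,n$ be as in Theorem~\ref{thm:main}, and let $G$ and $R$ be as in its proof.
\begin{enumerate}
\item Every monotone circuit for $R$ of depth at most $D$ has at least $n^{2-23/g}$ wires.
\item Every Steiner shortcut of $G$ of diameter at most $D$ has at least $n^{2-23/g}$ edges.
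\item Every exact Steiner hopset with hopbound $D$ of the unweighted undirected graph underlying $G$ has at least
$\frac12n^{2-23/g}$ edges.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) We use the argument of Karchmer and Wigderson \cite{KW90}. Let the assignment $e_x$ set only the variable $x$
to $1$, and let $z_y$ set exactly the variables $x$ with $(x,y)\notin R$ to $1$. Say that a node \emph{separates} $P$ if it has
the value $1$ on $e_{\src(P)}$ and the value $0$ on $z_{\snk(P)}$. The gate $\snk(P)$ separates $P$. By monotonicity, every
gate that separates $P$ has a predecessor that does so, and the only variable that separates $P$ is $\src(P)$. Tracing back gives
a path from $\src(P)$ to $\snk(P)$ whose nodes all separate $P$. If a node separates both $P$ and $P'$ then monotonicity gives
$e_{\src(P)}\not\le z_{\snk(P')}$, i.e., $(\src(P),\snk(P'))\in R$. So the paths form a routing, and
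Lemma~\ref{lem:routing} and \eqref{eq:Nn} apply.

(2) The shortcut is a network of hop-depth at most $D$ that is equivalent to $G$.

(3) The undirected distance between an input $x$ and an output $y$ is at least $\Lambda$, with equality iff $(x,y)\in R$.
Let $\varphi(u)$ be the distance in the hopset from the set of inputs to $u$. It is $0$ on the inputs and $\Lambda$ on the outputs.
Form a network with an edge from $u$ to $v$ whenever $\varphi(u),\varphi(v)$ are finite and the hopset has an edge $\{u,v\}$ of
weight $\varphi(v)-\varphi(u)$. This at most doubles the number of edges. The paths from $x$ to $y$ in this network are exactly the
paths of weight $\Lambda$ in the hopset. So it realizes $R$ with hop-depth at most $D$.
\qed
\end{proof}

\section{Removal of $\eps$-Transitions}\label{sec:nfa}

In \cite{ILNST14}, a network is turned into an automaton by using one letter for each input and each output. Over a fixed alphabet
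we must use code words instead. An automaton could then start working on a code word before it has read all of it. We control this
by writing each code word twice.

\begin{lemma}\label{lem:translation}
Let $G$ be a rectifier network of size at most $m$ without isolated vertices, and let $\ell\ge1$ and $|\Sigma|^\ell\ge m$.
There is a language $\Lang\subseteq\Sigma^{4\ell}$ such that
\begin{enumerate}
\item $\Lang$ is accepted by an NFA of size at most $(4\ell+1)m$, and
\item if $\Lang$ is accepted by an $\eps$-free NFA of size $m'$, then $G$ is equivalent to a network of size at most $m'$ and
hop-depth at most $2\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ realize $R\subseteq X\times Y$. Since $|X|,|Y|\le m$, there are injective encodings $x\mapsto\bar x$ and $y\mapsto\bar y$ of
$X$ and $Y$ in $\Sigma^\ell$. Let
\[
\Lang=\{\,\bar x\,\bar x\,\bar y\,\bar y\;\mid\;(x,y)\in R\,\}.
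\]
For (1), label the edges of $G$ by $\eps$. Add an initial state with a path labeled $\bar x\bar x$ to each $x\in X$, and a final state
with a path labeled $\bar y\bar y$ from each $y\in Y$.

For (2), take an $\eps$-free NFA for $\Lang$ and delete the states that lie on no accepting run. All words of $\Lang$ have length
$4\ell$. So all words that lead from an initial state to a given state have the same length, which we call the \emph{level} of the state.
Consider a state of level $\ell$, and fix a word $w$ that leads from it to a final state. Every word $u$ that leads to this state
satisfies $uw\in\Lang$, and therefore equals the prefix of $w$ of length $\ell$. So exactly one word leads to the state, and it is $\bar x$ for
some $x\in X$. Symmetrically, exactly one word leads from a state of level $3\ell$ to a final state, and it is $\bar y$ for some $y\in Y$.

Keep the levels $\ell,\dots,3\ell$ and forget the labels. Merge the states of level $\ell$ with the word $\bar x$ into the input $x$, and the
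states of level $3\ell$ with the word $\bar y$ into the output $y$. If $(x,y)\in R$ then an accepting run on $\bar x\bar x\bar y\bar y$ gives a
path of length $2\ell$ from $x$ to $y$. Conversely, a path from $x$ to $y$ contains merged vertices only at its ends. So it extends to an
accepting run on a word that begins with $\bar x$ and ends with $\bar y$, and hence $(x,y)\in R$.
\qed
\end{proof}

\begin{theorem}\label{thm:nfa}
Let $g\ge12$ and let $\Sigma$ be an alphabet with at least $2^{32g^{12}}$ letters. For every sufficiently large $n$ there is a finite
language over $\Sigma$ that is accepted by an NFA of size at most $n$, while every $\eps$-free NFA for it has size at least $n^{2-24/g}$.
\end{theorem}
\begin{proof}
Put $m=\lfloor n/\log n\rfloor$ and $\ell=\lfloor(\log m)/(16g^{12})\rfloor$. For large $n$ we have $\ell\ge1$, and thus
$|\Sigma|^\ell\ge2^{16g^{12}(\ell+1)}\ge m$. With $D=2\ell$ we also have $m\ge2^{8g^{12}D}$.
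Apply Lemma~\ref{lem:translation} to the network that Theorem~\ref{thm:main} provides for $g$, $D$ and $m$.
The resulting language has an NFA of size at most $(4\ell+1)m\le n$. Every $\eps$-free NFA for it has size at least $m^{2-23/g}$, which is at
least $n^{2-24/g}$ for large $n$.
\qed
\end{proof}

Let $e(\sigma)$ be the infimum of all $e$ such that every NFA of size $n$ over $\sigma$ letters has an equivalent $\eps$-free NFA of size
$O_\sigma(n^e)$.

\begin{corollary}
$2-O((\log\sigma)^{-1/12})\le e(\sigma)\le2$. In particular, $\sup_\sigma e(\sigma)=2$.
\end{corollary}

\section{Summary and Conclusion}\label{sec:conclusion}

Table~\ref{tab:summary} compares our lower bounds with the earlier ones. The exponent of depth reduction is $2$ at every sublogarithmic depth,
and $2$ is the least exponent of $\eps$-removal that is valid for all fixed alphabets.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
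Target & \ Earlier lower bounds & \ This paper\\ \hline
Network of depth $2$ & \ $n^{3/2-\delta}$ \cite{ILNST14} & \ $n^{2-o(1)}$\\
Network of constant depth $D$ & \ $n^{1+1/D-o(1)}$ \cite{JS13}, \ $n^{1+\Omega(1)}$ \cite{TestFunctions}\ \ & \ $n^{2-o(1)}$\\
Network of depth $o(\log n)$ & \ $n^{1+\Omega(1)}$ \cite{TestFunctions} & \ $n^{2-o(1)}$\\
$\eps$-free NFA, fixed alphabet\ \ & \ $n\cdot2^{\Omega(\sqrt{\log n})}$ \cite{HS05} & \ $n^{2-\delta}$
\end{tabular}
\medskip
\caption{Worst-case cost of converting a network or an NFA of size $n$. The upper bound is $O(n^2)$ in every row.
In the last row, the bound of \cite{HS05} holds for two letters, while our alphabet depends on $\delta$ (but not on $n$).}
\label{tab:summary}
\end{table}

Two questions remain open. Our networks have logarithmic depth themselves, so they give no bound at the polynomial depths reached in
\cite{TestFunctions}. We do not know whether almost quadratic size is necessary there. Nor do we know whether $e(2)=2$.
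By Lemma~\ref{lem:translation}, this would follow from an almost quadratic lower bound at depth $2\lceil\log n\rceil$.

\appendix
\section{Proofs of Lemmas}\label{sec:appendix}

{\bf\noindent Lemma~\ref{lem:random}.}
(1) There is a function $f:\Gamma\times\Gamma\to\{0,1\}$ that is not constant on any set $V\times U$ with $|V|,|U|\ge s$.
(2) There is a set $Z\subseteq\{0,\dots,S-1\}^2$ with $|Z|\le2g^2S$ that intersects every set
$A\times B\subseteq\{0,\dots,S-1\}^2$ with $|A|,|B|\ge S/g$.
\begin{proof}
(1) Choose $f$ uniformly at random. There are at most $|\Gamma|^{2s}=2^{2grs}$ pairs $(V,U)$ with $|V|=|U|=s$. For each of them, $f$ is
constant on $V\times U$ with probability $2^{1-s^2}$. Since $s=2^r\ge2gr+2$, we have $2grs+1-s^2<0$. So some $f$ has the property.

(2) Draw $2g^2S$ pairs independently and uniformly. They all miss a given set $A\times B$ with probability at most
$(1-g^{-2})^{2g^2S}\le\exp(-2S)$. There are at most $4^S<\exp(2S)$ pairs $(A,B)$. So some outcome intersects all these sets.
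\qed
\end{proof}

{\bf\noindent Lemma~\ref{lem:size}.}
$|\Crit|\ge N^{2-2/g}$ and $|G|\le N^{1+5/g}$.
\begin{proof}
Recall that $N^{1/g}=2^{2g^6S}$. Each $\norm{b_i}^2$ is a nonnegative integer below $r\lambda^{2S}\le\lambda^{3S}$. For $g\ge12$ we have
$\log\lambda\le10+4\log g+2g\le g^2$. So the first part of the signature takes at most $\lambda^{3Sk}\le2^{3g^4S}\le N^{1/g}$ values.
The second part takes at most $2^{k^2|Z|}\le2^{2g^6S}=N^{1/g}$ values. Since there are $N^2$ tuples, $|\Crit|\ge N^{2-2/g}$.

For $t\le L$, a position $a+\lambda^tb$ has the form $\sum_{\nu<S+L}\lambda^\nu d_\nu$ with $d_\nu\in\{0,\dots,2q-2\}^r$. Since
$2q=q^{1+1/g}$ and $L\le S/g$, the number of vertices in a layer of $G$ is at most
\[
(2q)^{r(S+L)k}\le N^{(1+1/g)^2}\le N^{1+3/g}.
\]
An edge is determined by its first vertex and by the vectors $b_i$ of the at most two blocks that it advances. So the out-degree is at most
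$Q^2\le N^{1/g}$. Finally, the number of steps is $\Lambda\le kL\le gS\le N^{1/g}$. Multiplying the three bounds gives $|G|\le N^{1+5/g}$.
\qed
\end{proof}

\end{document}
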